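\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MI}{\mathbf{MI}_{\Box}}
\newcommand{\Sys}{\mathbf{S}}
\newcommand{\Lb}{\mathcal{L}_{\Box}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\iff}{\quad\text{iff}\quad}

\begin{document}

\title{Modal meet-implication logic via downsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Groot and Pattinson that the modal
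intuitionistic logics of Bo\v{z}i\'c and Do\v{s}en, Fischer Servi, Plotkin and
Stirling, and Wolter and Zakharyaschev are conservative over modal
meet-implication logic. The downsets of the Lindenbaum--Tarski algebra, with a
diamond that tests for non-emptiness, model all of these logics at once. The
proof needs no frames, filters or duality.

The duality and completeness theorems behind the original proof are of
independent interest. We prove these directly too, without topology,
dialgebras or the axiom of choice.
\end{abstract}

\maketitle

\section{Introduction}

Logics that disagree may still agree on part of their language. Modal
intuitionistic logics are a good example. There are several competing ways of
adding $\Box$ and $\Diamond$ to intuitionistic logic, and they differ even on
formulae without $\Diamond$. De Groot and Pattinson \cite{GP22} showed that for
several of the best-known systems the differences vanish on formulae built from
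$\top$, $\wedge$, $\to$ and $\Box$. Their theorem says that $\mathbf{HK}\Box$ and
$\mathbf{HK}\Box\Diamond$ \cite{BD84}, $\mathbf{IK}$ \cite{FS84,PS86} and
$\mathbf{IntK}_{\Box}$ \cite{WZ98} are conservative extensions of $\MI$, the logic
of meet, implication and a box that preserves finite meets.

Their proof starts from the Hofmann--Mislove--Stralka duality for semilattices
and restricts it to implicative semilattices. A Vietoris-style functor and
categories of dialgebras then lift it to the modal setting. This yields
completeness of $\MI$ for a class of frames, which is finally compared with the
frame semantics of each of the larger logics.

We replace this chain by a single embedding. The downsets of an algebra $A$ for
$\MI$ form a Heyting algebra, and we equip it with the operators
\[
  \Box U = \dn\{\Box a \mid a \in U\},
  \qquad
  \Diamond U = \begin{cases} A & \text{if } U \neq \emptyset,\\
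                 \emptyset & \text{if } U = \emptyset. \end{cases}
\]
The principal downsets form a copy of $A$. Since $A$ has meets, any two
non-empty downsets intersect, and so each axiom that mentions $\Diamond$ can be
checked by asking which of its variables denote the empty set. It follows that
even the logic generated by all the above systems together is conservative over
$\MI$. The only outside facts used are the deduction theorem and the soundness
of intuitionistic logic for Heyting algebras.

This argument bypasses the duality and completeness theorems of \cite{GP22}. So
that these are not lost, we give a separate elementary proof of them, which does
not assume any earlier duality.

\subsection*{Structure of the paper}
Section~\ref{sec:logic} fixes the logic $\MI$ and its algebras.
Section~\ref{sec:cons} contains the whole proof of conservativity. In
Section~\ref{sec:duality} we turn to duality and completeness. These last two
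sections can be read independently of each other.

\subsection*{Related work}
The conservativity, duality and completeness theorems, and the definitions of
the logic and its frames, come from \cite[Sections~3--6]{GP22}. We know of no
other proof of conservativity over $\MI$ for $\mathbf{IK}$ or
$\mathbf{HK}\Box\Diamond$. Later work \cite{DM23,GSC25} studies conservativity over
$\mathbf{HK}\Box$, whose language includes $\bot$ and $\vee$. It uses degenerate
diamonds too, such as the constant $\top$, but only for proper sublogics of
$\mathbf{IK}$, as $\mathbf{IK}$ itself is not conservative over $\mathbf{HK}\Box$.

The ingredients that we combine are classical. The map $a \mapsto \dn a$ is the
Yoneda embedding, whose use for conservativity goes back at least to Scott
\cite{Sco80}; Kavvos \cite{Kav24} discusses it in connection with modal
intuitionistic logic. Our box is the usual extension of a monotone map to
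downsets, and similar existential clauses for modalities occur in cover
semantics \cite{Gol11,Val26}. The empty downset acts as a new least element.
This is the algebraic form of adding a greatest world to a Kripke model, the
device behind Jankov's theorem that weak excluded middle yields no new positive
theorems \cite{Jan68,JZ14}.

In Section~\ref{sec:duality} the dual frames are those of \cite{GP22}, and only
the verification differs. It follows the pattern of J\'onsson and Tarski
\cite{JT51}, with arbitrary filters as points as in \cite{HMS74}. Other dualities
for implicative semilattices can be found in \cite{BJ13,BCM23}.

\section{The logic and its algebras}\label{sec:logic}

\subsection*{Implicative semilattices}
For a subset $S$ of a poset, $\dn S$ is the set of elements below some member of
$S$, and $S$ is a \emph{downset} if $S = \dn S$. We abbreviate $\dn\{a\}$ to
$\dn a$. The notation $\up$ and \emph{upsets} are defined dually.

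An \emph{implicative semilattice} is a poset with finite meets, including a top
$\top$, and an operation $\to$ such that $c \leq a \to b$ iff $c \wedge a \leq b$.
If it has finite joins as well, it is a \emph{Heyting algebra}. An
\emph{implicative semilattice with operator} (ISLO) is an implicative semilattice
$A$ with a map $\Box : A \to A$ that preserves $\top$ and $\wedge$. ISLOs and the
maps preserving $\top, \wedge, \to, \Box$ form the category $\mathsf{ISL}_{\Box}$.

\subsection*{The logic}
Let $\Lb$ be the set of formulae built from proposition letters using
$\top, \wedge, \to$ and $\Box$. As usual, $\phi \leftrightarrow \psi$ stands for
$(\phi \to \psi) \wedge (\psi \to \phi)$.

\begin{defi}
The logic $\MI$ is the least subset of $\Lb$ that contains all instances of
\[
\begin{array}{ll@{\qquad}ll}
(\mathrm H_1) & p \to (q \to p) &
(\mathrm H_2) & (p \to (q \to r)) \to ((p \to q) \to (p \to r))\\
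(\mathrm H_3) & p \wedge q \to p &
(\mathrm H_4) & p \wedge q \to q\\
(\mathrm H_5) & p \to (q \to p \wedge q) &
(\mathrm H_6) & \top\\
(\Box_1) & \Box(p \wedge q) \leftrightarrow \Box p \wedge \Box q &
(\Box_2) & \Box\top \leftrightarrow \top
\end{array}
\]
and is closed under modus ponens and \emph{congruence}: from
$\phi \leftrightarrow \psi$ infer $\Box\phi \leftrightarrow \Box\psi$.
\end{defi}

We recall the standard construction of the Lindenbaum--Tarski algebra.

\begin{lem}\label{lem:LT}
There are an ISLO $\Psi$ and a map $[\,\cdot\,] : \Lb \to \Psi$, commuting with
the connectives, such that $[\phi] = \top$ if and only if $\phi \in \MI$.
\end{lem}
\begin{proof}
Write $\Gamma \vdash \phi$ if $\phi$ follows from $\Gamma \cup \MI$ by modus ponens
alone. By $(\mathrm H_1)$ and $(\mathrm H_2)$ this relation satisfies the deduction
theorem. Let $\Psi$ be the poset obtained from the preorder $\phi \vdash \psi$ by
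identifying equivalent formulae. By $(\mathrm H_6)$ its top is $[\top]$, the class
of theorems. By $(\mathrm H_3)$--$(\mathrm H_5)$ conjunction gives meets, and
\[
  \chi \wedge \phi \vdash \psi \iff \chi, \phi \vdash \psi
  \iff \chi \vdash \phi \to \psi .
\]
So $\Psi$ is an implicative semilattice. Congruence makes
$\Box[\phi] = [\Box\phi]$ well defined, and this operator preserves finite meets
by $(\Box_1)$ and $(\Box_2)$.
\end{proof}

\section{Conservative extensions}\label{sec:cons}

\subsection*{The systems}
We collect the axioms of all the logics under consideration in one system. Its
language extends $\Lb$ with $\bot$, $\vee$ and $\Diamond$, and $\neg\phi$ stands for
$\phi \to \bot$.

\begin{defi}
The axioms of $\Sys$ are all instances of intuitionistic tautologies, of
$(\Box_1)$ and $(\Box_2)$, and of
\[
\begin{array}{ll@{\qquad}ll}
(\Diamond_1) & \neg\Diamond\bot &
(\Diamond_2) & \Diamond(p \vee q) \leftrightarrow \Diamond p \vee \Diamond q\\
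(\Diamond_3) & \Box(p \to q) \to (\Diamond p \to \Diamond q) &
(\Diamond_4) & \Diamond(p \to q) \to (\Box p \to \Diamond q)\\
(\Diamond_5) & (\Diamond p \to \Box q) \to \Box(p \to q) &
(\Diamond_6) & \Diamond p \vee \Box\neg p\\
(\Diamond_7) & \neg(\Diamond p \wedge \Box\neg p).
\end{array}
\]
Its rules are modus ponens and congruence for $\Box$ and for $\Diamond$.
\end{defi}

Each logic from the introduction is obtained by keeping only some of the
diamond axioms:
\begin{center}
\begin{tabular}{ll}
\hline
System & Diamond axioms\\
\hline
$\mathbf{HK}\Box$ \cite{BD84} and $\mathbf{IntK}_{\Box}$ \cite{WZ98}
  & none ($\Diamond$ is not in the language)\\
$\mathbf{IK}$, following Plotkin and Stirling \cite{PS86}
  & $\Diamond_1, \Diamond_2, \Diamond_3, \Diamond_5$\\
$\mathbf{IK}$, following Fischer Servi \cite{FS84}
  & $\Diamond_1, \Diamond_2, \Diamond_4, \Diamond_5$\\
$\mathbf{HK}\Box\Diamond$ \cite{BD84}
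  & $\Diamond_1, \Diamond_2, \Diamond_6, \Diamond_7$\\
\hline
\end{tabular}
\end{center}
Some presentations use necessitation and
$\Box(p \to q) \to (\Box p \to \Box q)$, which are interderivable with $(\Box_1)$,
$(\Box_2)$ and congruence in the usual way. Others use monotonicity rules, which
follow from congruence by $(\Box_1)$ and $(\Diamond_2)$. All that matters here is
that each system contains $\MI$ and is contained in $\Sys$.

\subsection*{The algebra of downsets}
We now turn an arbitrary ISLO into an algebra for $\Sys$.

\begin{defi}
For an ISLO $A$, let $\D A$ be the Heyting algebra of all downsets of $A$. Its
lattice operations are $\cap$ and $\cup$, its bounds are $\emptyset$ and $A$, and
\[
  U \to V = \{ c \in A \mid \dn c \cap U \subseteq V \}.
\]
Put $\Box U = \dn\{\Box a \mid a \in U\}$. Put $\Diamond\emptyset = \emptyset$, and
$\Diamond U = A$ for $U \neq \emptyset$.
\end{defi}

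\begin{prop}\label{prop:embed}
$\D A$ is an ISLO, and $a \mapsto \dn a$ is an injective ISLO homomorphism.
\end{prop}
\begin{proof}
The box of $\D A$ is monotone, and $\Box A = A$ because $\Box\top = \top$. If
$c \leq \Box a$ and $c \leq \Box b$ with $a \in U$ and $b \in V$, then
$c \leq \Box(a \wedge b)$ and $a \wedge b \in U \cap V$. Hence
$\Box U \cap \Box V = \Box(U \cap V)$.

The map $a \mapsto \dn a$ is injective and preserves finite meets. It preserves
$\Box$ because the box of $A$ is monotone. Finally,
$\dn a \to \dn b = \{ c \mid c \wedge a \leq b \} = \dn(a \to b)$.
\end{proof}

\begin{prop}\label{prop:valid}
Every theorem of $\Sys$ takes the value $A$ under every valuation in $\D A$.
\end{prop}
\begin{proof}
As $\D A$ is a Heyting algebra and an ISLO, the rules preserve the value $A$ and
only the diamond axioms need checking. Note that $\Box\emptyset = \emptyset$, and
that
\begin{equation}\label{eq:dense}
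  U \neq \emptyset \quad\text{implies}\quad \neg U = \emptyset,
\end{equation}
since $c \wedge a \in \dn c \cap U$ for all $c \in A$ and $a \in U$. Let $U$ and $V$
be the values of $p$ and $q$.
\begin{itemize}
\item $(\Diamond_1)$ and $(\Diamond_2)$ are immediate from the definition of
  $\Diamond$.
\item In $(\Diamond_3)$ and $(\Diamond_4)$ the consequent is $A$ if $U = \emptyset$ or
  $V \neq \emptyset$. Otherwise $U \to V = \emptyset$ by \eqref{eq:dense}, so the
  antecedent is empty.
\item In $(\Diamond_5)$ the consequent is $\Box A = A$ if $U = \emptyset$. Otherwise
  the antecedent is $\Box V$, which is contained in $\Box(U \to V)$.
\item $(\Diamond_6)$ and $(\Diamond_7)$ hold because, by \eqref{eq:dense}, the pair
  $(\Diamond U, \Box\neg U)$ is $(\emptyset, A)$ or $(A, \emptyset)$. \qedhere
\end{itemize}
\end{proof}

Applying the two propositions to $\Psi$ gives the main theorem.

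\begin{thm}\label{thm:cons}
We have $\Sys \cap \Lb = \MI$.
\end{thm}
\begin{proof}
The axioms and rules of $\MI$ belong to $\Sys$. Conversely, let
$\phi \in \Sys \cap \Lb$, and give each letter $p$ the value $\dn[p]$ in $\D\Psi$.
The value of $\phi$ is $\dn[\phi]$ by Proposition~\ref{prop:embed}, and it is
$\Psi$ by Proposition~\ref{prop:valid}. So $[\phi] = \top$, that is, $\phi \in \MI$.
\end{proof}

\begin{cor}
Every logic between $\MI$ and $\Sys$ is conservative over $\MI$. This includes
$\mathbf{HK}\Box$, $\mathbf{HK}\Box\Diamond$, $\mathbf{IntK}_{\Box}$ and both
presentations of $\mathbf{IK}$.
\end{cor}

\begin{rem}
The bottom of $\D A$ is new even when $A$ has a least element. This cannot be
avoided. Grefe observed that $(\neg\Box\bot \to \Box\bot) \to \Box\bot$ is provable
in $\mathbf{IK}$ but not in $\mathbf{HK}\Box$ (see \cite[Section~I]{GSC25}), so an
embedding into an algebra for $\mathbf{IK}$ cannot in general preserve $\bot$.
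\end{rem}

\section{Descriptive frames and duality}\label{sec:duality}

In this section we prove the duality and completeness theorems of \cite{GP22}.
We start with the structures that occur in their statements. For a relation $R$
we write $R[x] = \{ y \mid xRy \}$. A \emph{filter} is an upset closed under finite
meets; thus it contains $\top$, and it need not be proper.

\begin{defi}
A \emph{$\Box$-frame} is an implicative semilattice $(X, \leq)$ with a binary
relation $R$ such that, for all $x, x' \in X$:
\begin{enumerate}[label=$(\mathrm B_{\arabic*})$]
\item $R[\top] = \{\top\}$ and $\top \in R[x]$;
\item $R[x]$ is an upset;
\item $y \wedge y' \in R[x \wedge x']$ whenever $y \in R[x]$ and $y' \in R[x']$;
\item every element of $R[x \wedge x']$ is such a meet $y \wedge y'$.
\end{enumerate}
For $U, V \subseteq X$ put
\[
  U \Rightarrow V = \{ x \mid \up x \cap U \subseteq V \},
  \qquad
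  m_{\Box}(U) = \{ x \mid R[x] \subseteq U \}.
\]
A \emph{$\Box$-model} is a $\Box$-frame with a filter assigned to each proposition
letter. Truth sets of formulae are obtained by reading $\top, \wedge, \to, \Box$ as
$X, \cap, \Rightarrow, m_{\Box}$.
\end{defi}

\begin{defi}
A \emph{descriptive $\Box$-frame} is a $\Box$-frame with a family $\Adm$ of filters,
called \emph{admissible}, such that:
\begin{enumerate}[label=$(\mathrm D_{\arabic*})$]
\item $\Adm$ is closed under finite intersections (so $X \in \Adm$), $\Rightarrow$
  and $m_{\Box}$;
\item if $x \not\leq y$, then some admissible filter contains $x$ but not $y$;
\item each cover of $X$ by admissible filters and their complements has a finite
  subcover;
\item $R[x] = \bigcap \{ U \in \Adm \mid R[x] \subseteq U \}$ for all $x$.
\end{enumerate}
A model on it is \emph{descriptive} if all letters denote admissible filters. A
\emph{morphism} $f : X \to X'$ is a map that preserves finite meets and satisfies
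\begin{equation}\label{eq:mor}
  f[\up x] = \up f(x), \qquad f[R[x]] = R'[f(x)], \qquad f^{-1}(U') \in \Adm
\end{equation}
for all $x \in X$ and $U' \in \Adm'$. As in \cite{GP22}, the resulting category is
called $\mathsf{ISpace}_{\Box}$.
\end{defi}

Write $\F A$ for the set of filters of $A$, ordered by inclusion. Its meets are
intersections and its top is $A$. We need three known facts, of which the second
is proved as in \cite[Section~2]{GP22}.

\begin{lem}\label{lem:fil}
Let $A$ be an implicative semilattice.
\begin{enumerate}
\item If $a \wedge b \leq c$, then $c = a' \wedge b'$ for some $a' \geq a$ and
  $b' \geq b$.
\item $\F A$ is an implicative semilattice.
\item If $x \in \F A$ and $S \subseteq A$ is non-empty and closed under binary
  meets, then the filter generated by $x \cup S$ is
  $\{ b \mid s \to b \in x \text{ for some } s \in S \}$.
\end{enumerate}
\end{lem}
\begin{proof}
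(1) Take $a' = b \to c$ and $b' = a' \to c$.

(2) For $x, y \in \F A$, the set $z = \{ a \mid \up a \cap x \subseteq y \}$ is the
largest upset with $z \cap x \subseteq y$, so it suffices to see that it is a
filter. It contains $\top$. Let $a, b \in z$ and $a \wedge b \leq c \in x$, and write
$c = a' \wedge b'$ as in (1). Then $a'$ and $b'$ lie in $x$, hence in $y$, and so
$c \in y$.

(3) An element $b$ lies in the generated filter iff $u \wedge s \leq b$, that is
$u \leq s \to b$, for some $u \in x$ and $s \in S$.
\end{proof}

For an ISLO $A$, an element $a \in A$ and filters $x, y \in \F A$, define
\[
  \wt a = \{ x \in \F A \mid a \in x \}, \qquad
  r(x) = \{ a \in A \mid \Box a \in x \}, \qquad
  xRy \iff r(x) \subseteq y .
\]
Since $\Box$ preserves finite meets, $r(x)$ is a filter, and so $R[x] = \up r(x)$.
Let $A_*$ be $(\F A, \subseteq, R)$ with the sets $\wt a$ as admissibles. For a
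descriptive $\Box$-frame $X$, let $X^*$ be the algebra
$(\Adm, X, \cap, \Rightarrow, m_{\Box})$. Both constructions act on morphisms by
inverse image.

\begin{thm}\label{thm:duality}
The assignments $(\cdot)_*$ and $(\cdot)^*$ form a dual equivalence between
$\mathsf{ISL}_{\Box}$ and $\mathsf{ISpace}_{\Box}$.
\end{thm}
\begin{proof}
The algebra $X^*$ is an ISLO, because $\Rightarrow$ is the Heyting implication of
upsets and $m_{\Box}$ preserves intersections. By \eqref{eq:mor}, inverse image
along a morphism is an ISLO homomorphism. So $(\cdot)^*$ is a contravariant
functor. The remaining work is divided over three claims.

\begin{clm}\label{clm:obj}
$A_*$ is a descriptive $\Box$-frame, and $a \mapsto \wt a$ is an isomorphism
$A \to (A_*)^*$.
\end{clm}
\begin{proof}[Proof of claim]
By Lemma~\ref{lem:fil}(2), $\F A$ is an implicative semilattice. We have
$r(A) = A$ and $r(x \cap x') = r(x) \cap r(x')$. This gives
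$(\mathrm B_1)$--$(\mathrm B_3)$, and it turns $(\mathrm B_4)$ into
Lemma~\ref{lem:fil}(1) for $\F A$.

Each $\wt a$ is a filter of $\F A$. The map $a \mapsto \wt a$ preserves finite
meets, and it is injective because $\up a \in \wt b$ iff $a \leq b$. Moreover,
\begin{align*}
  x \in \wt a \Rightarrow \wt b
    &\iff \text{every filter containing } x \cup \{a\} \text{ contains } b
     \iff a \to b \in x,\\
  x \in m_{\Box}(\wt a) &\iff a \in r(x) \iff \Box a \in x,
\end{align*}
where the first line uses Lemma~\ref{lem:fil}(3). This proves $(\mathrm D_1)$ and
the isomorphism. Condition $(\mathrm D_2)$ is immediate, and $(\mathrm D_4)$ holds
as $R[x] = \bigcap \{ \wt a \mid a \in r(x) \}$.

For $(\mathrm D_3)$, suppose $\F A$ is covered by the sets $\wt a$ with $a \in I$
and the complements of the sets $\wt b$ with $b \in J$. The filter generated by $J$
lies in none of these complements, so it contains some $a \in I$. Thus
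$b_1 \wedge \dots \wedge b_n \leq a$ for some $n \geq 0$ and $b_i \in J$. Then $\wt a$
and the complements of $\wt b_1, \dots, \wt b_n$ cover $\F A$.
\end{proof}

\begin{clm}
If $h : A \to B$ is an ISLO homomorphism, then $f = h^{-1} : B_* \to A_*$ is a
morphism.
\end{clm}
\begin{proof}[Proof of claim]
The map $f$ preserves finite meets, and $f^{-1}(\wt a) = \wt{h(a)}$. To obtain
$f[\up x] = \up f(x)$, suppose $f(x) \subseteq y \in \F A$ and let $z$ be the filter
generated by $x \cup h[y]$. Then $x \subseteq z$ and $y \subseteq f(z)$. If
$c \in f(z)$, then Lemma~\ref{lem:fil}(3) provides $a \in y$ with
$h(a \to c) = h(a) \to h(c) \in x$. So $a \to c \in f(x) \subseteq y$, whence
$c \in y$. Therefore $f(z) = y$.

Finally, $f$ commutes with $r$ because $h$ commutes with $\Box$. Hence
\[
  f[R[x]] = f[\up r(x)] = \up f(r(x)) = \up r(f(x)) = R[f(x)]. \qedhere
\]
\end{proof}

\begin{clm}
For a descriptive $\Box$-frame $X$, the map
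$\epsilon(x) = \{ U \in \Adm \mid x \in U \}$ is an isomorphism $X \to (X^*)_*$.
\end{clm}
\begin{proof}[Proof of claim]
Each $\epsilon(x)$ is a filter of $X^*$, and $\epsilon^{-1}(\wt U) = U$. By
$(\mathrm D_2)$ and $(\mathrm D_4)$,
\[
  x \leq y \iff \epsilon(x) \subseteq \epsilon(y),
  \qquad\quad
  xRy \iff r(\epsilon(x)) \subseteq \epsilon(y).
\]
It remains to show that $\epsilon$ is onto. Let $P$ be a filter of $X^*$. We want a
point that lies in all members of $P$ and in no member of $\Adm \setminus P$. As
$P$ is closed under finite intersections, $(\mathrm D_3)$ reduces this to finding a
point of $U \setminus (V_1 \cup \dots \cup V_n)$ for any $U \in P$ and
$V_1, \dots, V_n \in \Adm \setminus P$, where $n \geq 0$. Since $P$ is an upset, there
are points $x_i \in U \setminus V_i$. Their meet lies in the filter $U$ and in none
of the upsets $V_i$.
\end{proof}

The first isomorphism is natural by the identity $f^{-1}(\wt a) = \wt{h(a)}$ above.
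The second is natural because, for a morphism $g : X \to X'$, we have
$U' \in \epsilon(g(x))$ iff $g^{-1}(U') \in \epsilon(x)$.
\end{proof}

Completeness needs only the first of the three claims.

\begin{thm}
The logic $\MI$ is sound and complete both for $\Box$-models and for descriptive
$\Box$-models.
\end{thm}
\begin{proof}
In a $\Box$-frame, $x \leq x'$ and $x'Ry$ imply $xRy$: apply $(\mathrm B_3)$ to
$xR\top$ and $x'Ry$. So $m_{\Box}$ takes values in upsets, and the upsets form an
ISLO. Theorems of $\MI$ evaluate to the top of any ISLO, which gives soundness.

For completeness, interpret each letter $p$ in $\Psi_*$ as $\wt{[p]}$. By
Claim~\ref{clm:obj} this is a descriptive $\Box$-model in which $\phi$ has truth set
$\wt{[\phi]}$. If $\phi \notin \MI$, then $\phi$ fails at the filter $\{\top\}$.
\end{proof}

\section{Conclusion}

Conservativity over $\MI$ comes down to two properties of the downsets of an
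ISLO: the principal ones form a copy of the algebra, and the non-empty ones are
closed under intersection. We end with two directions in which the method may be
taken.

\subsection*{Monotone modalities}
The identity $\Box\dn a = \dn\Box a$ uses only monotonicity. So the same embedding
shows that intuitionistic logic with a monotone modality is conservative over its
meet-implication counterpart, a result stated in \cite[Section~8]{GP22}. We have not
considered the expressivity results of that paper.

\subsection*{Further axioms}
Theorem~\ref{thm:cons} survives the addition, to both logics, of any $\Lb$-axiom
whose validity passes from $A$ to $\D A$. Examples are $\Box p \to p$,
$\Box p \to \Box\Box p$ and $p \to \Box p$, because
$\Box^n U = \dn\{\Box^n a \mid a \in U\}$. It would be useful to have a syntactic
description of all such axioms.

\end{document}
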